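\documentclass[11pt]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=2.2em,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathsf T}

\title{A sharp strengthening of Haemers' toughness bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the toughness of a connected graph from below by the least of three explicit functions of its minimum degree $\delta$ and its Laplacian eigenvalues $\mu_2$ and $\mu_n$. Each of the three is attained by infinitely many graphs. The bound exceeds Haemers' bound $\mu_2/(\mu_n-\delta)$ whenever $\mu_2\neq\delta$, and it equals $\delta/(\mu_n-\delta)$ as soon as $\mu_2\geqslant(\mu_n+\delta)/(\mu_n-\delta)$.
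\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a finite simple graph on $n$ vertices that is connected and not complete. A \emph{vertex cut} is a set $U$ of vertices for which the number $c(\Gamma-U)$ of components of $\Gamma-U$ is at least two. The \emph{toughness} $t(\Gamma)$ is the least value of $|U|/c(\Gamma-U)$ over all vertex cuts $U$. Chv\'atal \cite{Chvatal} introduced this parameter in his work on Hamiltonian cycles, and \cite{BBS} surveys its uses. We write $\delta$ for the minimum degree of $\Gamma$, and $0=\mu_1<\mu_2\leqslant\cdots\leqslant\mu_n$ for the eigenvalues of its Laplacian matrix $L$.

The first eigenvalue bounds on toughness, for regular graphs, are due to Alon \cite{Alon} and Brouwer \cite{Brouwer}, and Gu \cite{Gu} proved an improvement conjectured by Brouwer. For arbitrary graphs, Haemers (see \cite[Conjecture 2.1]{GH}) conjectured that
\begin{equation}\label{eq:haemers}
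 t(\Gamma)\geqslant\frac{\mu_2}{\mu_n-\delta}.
\end{equation}
This was proved by Greaves and Zhu \cite{GZ}, and also by Chen, Li and Xu \cite{CLX}. Li and Ku \cite{LK} then determined the graphs attaining equality, all of which have $\mu_2=\delta$.

In this paper we improve \eqref{eq:haemers} for every graph with $\mu_2\neq\delta$, using the same three parameters. Set
\[
 \theta:=\mu_n-\delta,\qquad k:=\lfloor\theta\rfloor,\qquad
 f(x):=\frac{x(\delta+1-x)}{\mu_n-x}.
\]
Let $\xi$ be the solution in $(0,\mu_2]$ of the equation
\begin{equation}\label{eq:xi}
 (\delta-\mu_2)f(\xi)=kf(\delta)(\mu_2-\xi),
\end{equation}
which is quadratic once denominators are cleared. There is exactly one such solution: it is $\mu_2$ if $\mu_2=\delta$, and otherwise we use the fact that $f(x)/(\mu_2-x)$ increases from $0$ to $\infty$ on $[0,\mu_2)$.

\begin{theorem}\label{thm:main}
Every connected non-complete graph $\Gamma$ satisfies $t(\Gamma)\geqslant\min\{A,B,C\}$, where
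\[
 A:=\frac{\delta}{\mu_n-\delta},\qquad
 B:=\frac{\mu_2(\delta+1-\mu_2)}{\mu_n-\mu_2},\qquad
 C:=\frac{kA+f(\xi)}{k+1}.
\]
Moreover, $\min\{A,B,C\}\geqslant\mu_2/(\mu_n-\delta)$, with equality only if $\mu_2=\delta$.
\end{theorem}

Note that $A=f(\delta)$ and $B=f(\mu_2)$. The three terms correspond to three kinds of cut: those leaving isolated vertices, those leaving cliques of equal size, and those leaving $k$ isolated vertices and one clique. For the Petersen graph, \eqref{eq:haemers} gives $1$, whereas Theorem~\ref{thm:main} gives the true value $B=4/3$. More generally, for each prime power $q$ there is a $(q^2-1)$-regular graph for which \eqref{eq:haemers} gives $1$ and Theorem~\ref{thm:main} gives the true value $q^2/(q+1)$; see Section~\ref{sec:sharp}.

If $\Gamma$ has an independent set of size $n\theta/\mu_n$, that is, one meeting the Laplacian form of Hoffman's ratio bound, then deleting all other vertices shows that $t(\Gamma)\leqslant A$. Brouwer suggested that many regular graphs of this kind have toughness exactly $A$. This was confirmed for several families of strongly regular graphs by Cioab\u{a} and Wong \cite{CW}, and for all Kneser graphs other than the Petersen graph by Li and Zhang \cite{LZ}, who completed earlier work. Theorem~\ref{thm:main} yields a general criterion.

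\begin{corollary}\label{cor:hoffman}
If $\mu_2\geqslant1+A+(\delta-\mu_2)/k$, then $t(\Gamma)\geqslant A$. In particular,
\[
 \mu_2\geqslant1+2A=\frac{\mu_n+\delta}{\mu_n-\delta}
 \quad\Longrightarrow\quad
 t(\Gamma)\geqslant\frac{\delta}{\mu_n-\delta}.
\]
\end{corollary}

For regular graphs, the same conclusion follows from \cite[Lemmas 3.1 and 3.2]{LZ} under the stronger hypothesis $\mu_2>2\mu_n/(\theta-1)$.

\begin{corollary}\label{cor:srg}
A connected strongly regular graph with valency $d$ and smallest adjacency eigenvalue $-\theta\leqslant-3$ has toughness at least $d/\theta$. Equality holds if it has an independent set meeting Hoffman's bound.
\end{corollary}

One might hope for the simpler bound $t(\Gamma)\geqslant\min\{A,B\}$. This is false, and in fact no term of Theorem~\ref{thm:main} can be removed.

\begin{theorem}\label{thm:sharp}
For each of $A$, $B$ and $C$, there are infinitely many graphs for which that term equals the toughness and is strictly smaller than the other two. Furthermore, there are graphs with $A$ arbitrarily large for which $\mu_2>2A-6$ and $t(\Gamma)<A$.
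\end{theorem}

Thus the coefficient $2$ in Corollary~\ref{cor:hoffman} is best possible. We do not claim that Theorem~\ref{thm:main} is attained for every feasible triple $(\delta,\mu_2,\mu_n)$. Nor does it replace bounds that exploit regularity, such as Zhang's inequality $t(\Gamma)\geqslant\min\{1,(d+1)\mu_2/d\}$ for $d$-regular graphs with $d\geqslant3$ \cite{Zhang}, which is stronger when $\mu_2$ is small.

Section~\ref{sec:weights} attaches a weight to each component of a cut and establishes the inequalities that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the remaining statements in Section~\ref{sec:sharp}.

\section{Vertex-cut weights}\label{sec:weights}

We start with some known facts about Laplacian eigenvalues.

\begin{lemma}\label{lem:basic}
We have $0<\mu_2\leqslant\delta$ and $\theta>1$. If $\Gamma$ is not an odd cycle, then $\theta\geqslant2$.
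\end{lemma}

\begin{proof}
For the first assertion see \cite[Lemma 2.2]{GZ}. Since $\mu_n$ is at least one more than the maximum degree \cite[Proposition 3.9.3]{BW}, a graph with $\theta<2$ is regular, with smallest adjacency eigenvalue $-\theta>-2$. A connected regular graph with this property is complete or an odd cycle \cite{DC}.
\end{proof}

Put $\lambda:=\theta-1>0$. Then $f(x)=x-\lambda x/(\mu_n-x)$, so on $[0,\delta]$ the function $f$ is strictly concave and $f'<1$. Concavity gives, for $x,y\in[0,\delta]$,
\begin{gather}
 x/\theta\leqslant f(x)\leqslant(\delta+1)x/\mu_n,\label{eq:flinear}\\
 f(x)<\min\{f(y),A\}\quad\Longrightarrow\quad x<y.\label{eq:fmono}
\end{gather}

Now fix a vertex cut $U$ of size $s$, and let $H_1,\dots,H_c$ be the components of $\Gamma-U$. Suppose that $H_i$ has $h_i$ vertices and sends $e_i$ edges to $U$. Set $x_i:=e_i/h_i$. A vertex of $H_i$ has between $\delta+1-h_i$ and $s$ neighbours in $U$, so
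\begin{equation}\label{eq:degree}
 \delta+1-h_i\leqslant x_i\leqslant s.
\end{equation}
The characteristic vector $\chi_i$ of $H_i$ has Rayleigh quotient $x_i>0$ and is not orthogonal to the all-ones vector $\mathbf 1$, so $x_i<\mu_n$. As in \cite{LZ}, the \textbf{weight} of $H_i$ is
\[
 w_i:=\frac{h_ix_i}{\mu_n-x_i}.
\]
By \eqref{eq:degree} we have $w_i\geqslant f(x_i)$. The values $f(\delta+1-j)$ appear in \cite{LZ} as the weights of cliques in a regular graph.

The next lemma is essentially due to Greaves and Zhu \cite[Section 2]{GZ}: part (i) is their inequality (2), and part (ii) combines this with their Lemma 2.4. Li and Ku \cite[Section 3]{LK} use a closely related combination. We include a short proof.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item We have $w_1+\dots+w_c\leqslant s$.
\item If $x_1<\mu_2$, then $x_j>\mu_2$ for all $j\geqslant2$, and
\[
 \sum_{j=2}^c\frac{w_j}{x_j-\mu_2}\leqslant\frac{w_1}{\mu_2-x_1}.
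\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho\notin\{x_1,\dots,x_c\}$, let $\mathbf v_\rho$ be the vector equal to $1$ on $U$ and to $x_i/(x_i-\rho)$ on $H_i$. Put
\[
 S(\rho):=\mathbf 1^\T\mathbf v_\rho=s+\sum_{i=1}^c\frac{e_i}{x_i-\rho}.
\]
Direct calculation gives
\[
 \mathbf v_\rho^\T(L-\rho I)\mathbf v_\rho=-\rho S(\rho),\quad
 \chi_i^\T(L-\rho I)\mathbf v_\rho=0,\quad
 \chi_i^\T(L-\rho I)\chi_i=h_i(x_i-\rho).
\]
As $L-\mu_nI$ is negative semidefinite, $S(\mu_n)\geqslant0$, which is (i).

For (ii), recall that the form $L-\mu_2I$ is non-negative on $\mathbf 1^\perp$. At $\chi_1/h_1-\chi_j/h_j$ it takes the value $(x_1-\mu_2)/h_1+(x_j-\mu_2)/h_j$, so $x_j>\mu_2$. At $\mathbf v_{\mu_2}-S(\mu_2)\chi_1/h_1$ it takes the value $-\mu_2S(\mu_2)+S(\mu_2)^2(x_1-\mu_2)/h_1$, so $S(\mu_2)\leqslant0$. Therefore
\[
 0\geqslant S(\mu_2)-S(\mu_n)=(\mu_n-\mu_2)\sum_{i=1}^c\frac{w_i}{x_i-\mu_2}.\qedhere
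\]
\end{proof}

Next we compare weights with a target value $\tau$, where $0<\tau\leqslant\min\{A,B\}$. The quadratic $x(\delta+1-x)-\tau(\mu_n-x)$ is non-negative at $\mu_2$ and $\delta$, and negative at $0$ and $\delta+1$. Its roots $a$ and $b$ therefore satisfy $0<a\leqslant\mu_2\leqslant\delta\leqslant b<\delta+1$, and
\begin{equation}\label{eq:roots}
 f(x)-\tau=\frac{(x-a)(b-x)}{\mu_n-x},\quad ab=\tau\mu_n,\quad
 \eta:=a-\tau=\delta+1-b\in(0,1].
\end{equation}

\begin{lemma}\label{lem:weight}
Let $0<x<\mu_n$ and $h\geqslant\max\{1,\delta+1-x\}$, and put $w=hx/(\mu_n-x)$.
\begin{enumerate}
\item If $x\leqslant a$, then $w\geqslant\tau x/a$.
\item If $x\geqslant a$ and $1\leqslant m\leqslant h$, then $w\geqslant\dfrac{m\tau x}{(m-1)a+x}$. In particular, $w\geqslant\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:roots},
\[
 \tau(\mu_n-x)=a(\delta+1-x)+\eta(x-a)\leqslant ah+\eta(x-a).
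\]
The right-hand side is at most $ah$ in case (i), and at most $h\bigl(a+(x-a)/m\bigr)$ in case (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the notation of Section~\ref{sec:weights} and show that $s\geqslant c\min\{A,B,C\}$. The first lemma contains the main argument. The second deals with the one kind of cut that remains.

\begin{lemma}\label{lem:many}
If $s<c\min\{A,B,C\}$, then $c=2$ and $h_1,h_2\geqslant2$.
\end{lemma}

\begin{proof}
Take $\tau=\min\{A,B,C\}$. By Lemma~\ref{lem:cut}(i), we may assume that $w_1<\tau$. Lemma~\ref{lem:weight} then gives $x_1<a\leqslant\mu_2\leqslant\delta$, so $h_1\geqslant2$. For $j\geqslant2$, it follows that $x_j>\mu_2$ and hence $w_j\geqslant\tau$. Define
\[
 \varepsilon:=\tau-w_1,\qquad \varepsilon_j:=w_j-\tau\geqslant0,\qquad
 u_j:=\frac{(\mu_2-x_1)w_j}{(x_j-\mu_2)w_1}>0 .
\]
In these terms, Lemma~\ref{lem:cut} yields
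\begin{equation}\label{eq:budget}
 \sum_{j=2}^c\varepsilon_j<\varepsilon
 \qquad\text{and}\qquad
 \sum_{j=2}^cu_j\leqslant1.
\end{equation}

We claim that a component with $j\geqslant2$ and $h_j\geqslant2$ uses more than half of each of these allowances. By Lemma~\ref{lem:weight}, we have $x_1\leqslant aw_1/\tau$ and $w_j\geqslant2\tau x_j/(a+x_j)$. Hence
\[
 \mu_2-x_1\geqslant a-x_1\geqslant\frac{a\varepsilon}{\tau},\qquad
 x_j-\mu_2\leqslant x_j-a\leqslant\frac{(a+x_j)\varepsilon_j}{\tau}.
\]
Also $w_1<2\tau-w_j\leqslant2\tau a/(a+x_j)$, so $w_j/w_1>x_j/a$. Together these give
\[
 u_j\varepsilon_j>\frac{x_j}{a+x_j}\,\varepsilon>\frac\varepsilon2.
\]
By \eqref{eq:budget}, we obtain $u_j>1/2$ and $\varepsilon_j>\varepsilon/2$, as claimed. In particular, there is at most one such component. It therefore suffices to show that $J:=\{j:h_j=1\}$ is empty.

Suppose that it is not. Then $\delta\leqslant s<cA=c\delta/\theta$, so $c-1\geqslant k$. Either $|J|=c-1$, or $|J|=c-2\geqslant(c-1)/2$ and the claim applies to the remaining index $j\geqslant2$. In both cases, \eqref{eq:budget} gives
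\begin{equation}\label{eq:average}
 \frac1{|J|}\sum_{j\in J}\varepsilon_j<\frac\varepsilon k
 \qquad\text{and}\qquad
 \frac1{|J|}\sum_{j\in J}u_j\leqslant\frac1k.
\end{equation}
For $j\in J$, the number $x_j$ is the degree of a vertex, so $w_j\geqslant A$. The first inequality in \eqref{eq:average} thus implies that
\[
 kA+w_1<(k+1)\tau\leqslant kA+f(\xi).
\]
Hence $f(x_1)\leqslant w_1<\min\{f(\xi),A\}$, and $x_1<\xi$ by \eqref{eq:fmono}.

By \eqref{eq:average}, some $j\in J$ satisfies $\varepsilon_j+w_1u_j<(\varepsilon+w_1)/k=\tau/k$, that is,
\begin{equation}\label{eq:single}
 w_j\left(1+\frac{\mu_2-x_1}{x_j-\mu_2}\right)<\tau\left(1+\frac1k\right).
\end{equation}
If $x_j\geqslant\delta+1$, then $w_j>\delta/(\theta-1)>A(1+1/k)$, contrary to \eqref{eq:single}. If $x_j=\delta$, then by \eqref{eq:xi} the left-hand side of \eqref{eq:single} exceeds
\[
 A+\frac{A(\mu_2-\xi)}{\delta-\mu_2}=A+\frac{f(\xi)}k=C\left(1+\frac1k\right),
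\]
which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
If $c=2$ and $h_1,h_2\geqslant2$, then $s\geqslant2\min\{A,B,C\}$.
\end{lemma}

\begin{proof}
Suppose that $\tau:=s/2<\min\{A,B,C\}$. In a cycle, $s\geqslant2$ and $\mu_2(4-\mu_2)$ is a Laplacian eigenvalue, so $B\leqslant1\leqslant\tau$. Thus $\Gamma$ is not a cycle, $\theta\geqslant2$, and $s<2A\leqslant\delta$.

Define $a$, $b$ and $\eta$ by \eqref{eq:roots} for this value of $\tau$. Now $a<\mu_2\leqslant\delta<b$, so $\eta<1$ and $f$ is increasing on $[0,a]$. By Lemma~\ref{lem:weight}, a component with $x_i>a$ has $w_i>\tau$. Since $w_1+w_2\leqslant2\tau$, Lemmas~\ref{lem:cut} and~\ref{lem:weight} allow us to assume that
\[
 x_1<a<\mu_2<x_2\leqslant s\qquad\text{and}\qquad w_1<\tau<w_2.
\]
In particular, $\eta=a-\tau<\tau$. Lemma~\ref{lem:cut}(ii) gives
\begin{equation}\label{eq:upper}
 \mu_2\leqslant\frac{w_1x_2+w_2x_1}{w_1+w_2}
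 \qquad\text{and}\qquad
 \frac{w_2}{x_2-a}<\frac{w_1}{a-x_1}.
\end{equation}
Put $\ell:=\delta+1-a=b-\tau$ and $y:=\delta+1-h_2\leqslant x_2$.

\medskip\noindent\textit{Step 1: we have $h_2<\ell$, and so $a<y$.}
By \eqref{eq:degree}, $h_1>\ell$, and by \eqref{eq:upper}, $x_1+x_2>2a$. The function $x/(\mu_n-x)$ is increasing and convex. If $h_2\geqslant\ell$, it would follow that $w_1+w_2>2\ell a/(\mu_n-a)=2\tau$, which is false.

\medskip\noindent\textit{Step 2: we have}
\begin{equation}\label{eq:G}
 G(y)<R,\quad\text{where}\quad G(x):=\frac{x(b-x)^2}{\mu_n-x},\quad
 R:=\frac{ab\eta}{\mu_n-a}=\frac{\tau b\eta}{\ell}.
\end{equation}
Let $\sigma(x):=(b-x)/(\mu_n-x)$, so that $f(x)-\tau=(x-a)\sigma(x)$. Choose $z\in[x_1,a)$ with $f(z)=w_1$. As $h_2+\tau<b$, the function
\[
 \frac1{x-a}\left(\frac{h_2x}{\mu_n-x}-\tau\right)
 =\frac1{\mu_n-x}\left(h_2+\tau-\frac{a(b-h_2-\tau)}{x-a}\right)
\]
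is increasing on $[y,x_2]$, and its value at $y$ is $\sigma(y)>0$. Using \eqref{eq:upper}, together with $\tau-w_1\geqslant w_2-\tau$ and $w_2\geqslant f(y)$, we find that
\begin{equation}\label{eq:F}
 f(z)\sigma(z)\geqslant\frac{w_1(\tau-w_1)}{a-x_1}>\frac{w_2(w_2-\tau)}{x_2-a}\geqslant f(y)\sigma(y).
\end{equation}
Put $P:=\tau-f(z)$ and $Q:=f(y)-\tau$, so that $P\geqslant Q>0$. Two applications of \eqref{eq:F} give
\begin{gather*}
 y-z=\frac P{\sigma(z)}+\frac Q{\sigma(y)}<\frac{Pf(z)+Qf(y)}{f(y)\sigma(y)}\leqslant\frac{\tau(P+Q)}{f(y)\sigma(y)},\\
 (P+Q)\sigma(y)<f(z)\bigl(\sigma(z)-\sigma(y)\bigr)=\frac{f(z)(\mu_n-b)(y-z)}{(\mu_n-y)(\mu_n-z)}.
\end{gather*}
Combining these, and noting that $\tau(\mu_n-b)=b\eta$, we obtain
\[
 \frac{f(y)}{f(z)}\cdot\frac{(b-y)^2}{\mu_n-y}<\frac{b\eta}{\mu_n-z}<\frac{b\eta}{\mu_n-a}.
\]
Finally, $f(y)\geqslant2\tau y/(a+y)$ by Lemma~\ref{lem:weight}, and $f(z)\leqslant2\tau-f(y)$. So $f(y)/f(z)\geqslant y/a$, and \eqref{eq:G} follows.

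The function $G(x)=x(b-x)\sigma(x)$ is a product of positive concave functions on $(0,b)$, and so is log-concave. To contradict \eqref{eq:G}, it is thus enough to check that $G\geqslant R$ at both ends of an interval containing $y$. Note that $G(a)\geqslant R$ is equivalent to $(b-a)^2\geqslant b\eta$.

\medskip\noindent\textit{Step 3: we have $s=\delta-1\geqslant2$ and $\eta>2/3$.}
Suppose that $p:=b-s\geqslant2\eta$. Then $\eta(p+2\eta)\leqslant p^2$. Since $b=p+2\tau$ and $\eta<\tau$, we have
\begin{gather*}
 (b-a)^2=(p+\tau-\eta)^2\geqslant\eta(p+2\eta)+2\eta(\tau-\eta)=b\eta,\\
 b\eta(\mu_n-s)=b\eta(p+2\eta)+\frac{p^2\eta^2}\tau+2p\eta^2\leqslant bp^2+p^3=2p^2\ell .
\end{gather*}
These say that $G(a)\geqslant R$ and $G(s)\geqslant R$, contrary to \eqref{eq:G}. Hence $\delta+1-s=p+\eta<3\eta<3$. As $s\leqslant\delta-1$ and $\tau>\eta$, the assertion follows.

From now on, \eqref{eq:roots} takes the form
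\begin{equation}\label{eq:params}
 \ell=\tau+2-\eta,\qquad \lambda=\frac{\eta\ell}\tau,\qquad
 A-\tau=\frac{(\tau+1-\eta)(1-\eta)}\theta .
\end{equation}
Moreover, $2\leqslant\theta=\delta/A<2+1/\tau\leqslant3$, so $k=2$ and $1\leqslant\lambda<2$. Put $r:=3\tau-2A<\tau$. Since $C>\tau$, we have $f(\xi)>r$. If $x\in[0,\delta]$ and $f(x)\leqslant r$, then $x<\xi$ by \eqref{eq:fmono}, and so $2A(\mu_2-x)>(\delta-\mu_2)r$ by \eqref{eq:xi}. Thus
\begin{equation}\label{eq:lower}
 x\in[0,\delta],\ f(x)\leqslant r\quad\Longrightarrow\quad\mu_2>\frac{2Ax+r\delta}{3\tau}.
\end{equation}

\medskip\noindent\textit{Step 4: we have $h_2=2$.}
Suppose that $h_2\geqslant3$. Then $a<y\leqslant2\tau-1$. Also $\ell>3$, so $\tau>5/3$, which forces $\tau\geqslant2$ and $\delta\geqslant5$.

If $\eta\leqslant0.9$, then \eqref{eq:params} gives $\lambda\leqslant1.395$, and for $\tau\geqslant2$ we have
\begin{gather*}
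 (b-a)^2\geqslant(\tau+0.2)^2\geqslant0.9(2\tau+1.1)\geqslant b\eta,\\
 G(2\tau-1)=\frac{(2\tau-1)(3-\eta)^2}{\lambda+3}\geqslant2\tau-1\geqslant0.9\,\tau\left(1+\frac\tau{\tau+1.1}\right)\geqslant R.
\end{gather*}
This contradicts \eqref{eq:G}. Hence $\zeta:=1-\eta<0.1$.

Write $w_2=(1+\omega)\tau$, so that $0<\omega<1$ and $w_1\leqslant(1-\omega)\tau$. Lemma~\ref{lem:weight}, with $m=3$, gives $x_1\leqslant(1-\omega)a$ and $x_2\leqslant2a(1+\omega)/(2-\omega)$. By \eqref{eq:upper},
\[
 \mu_2\leqslant\frac{(1-\omega)x_2+(1+\omega)x_1}2\leqslant\frac{(1-\omega^2)(4-\omega)}{2(2-\omega)}\,a\leqslant1.025\,a .
\]
The last step holds because $1.05\omega-4\omega^2+\omega^3\leqslant1.05\omega-3\omega^2<0.1$.

On the other hand, $r\geqslant\tau-(\tau+\zeta)\zeta\geqslant\tau(1-1.05\zeta)$ by \eqref{eq:params}. By \eqref{eq:flinear}, we may take $x=r\mu_n/(\delta+1)$ in \eqref{eq:lower}. Here $2Ax=2\delta(A+1)r/(\delta+1)>\delta r$, so $\mu_2>\delta(2/3-0.7\zeta)$. Since $a=(\delta+1)/2-\zeta$ and $\delta\geqslant5$, we reach the contradiction
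\[
 \mu_2-1.025\,a>\delta\left(\tfrac{37}{240}-0.7\zeta\right)-\tfrac{41}{80}+1.025\zeta\geqslant\tfrac{31}{120}-2.475\zeta>0.
\]

\medskip\noindent\textit{Step 5: we have $h_1\leqslant s$, with strict inequality if $s\geqslant5$.}
By Step 4 and \eqref{eq:degree}, $x_2=s$. As $\mu_n=s+\lambda+2$, it follows that $w_2=2s/(\lambda+2)$ and
\[
 w_1\leqslant w:=\frac{s\lambda}{\lambda+2}<\tau .
\]
Hence $x_1\leqslant w\mu_n/(h_1+w)$, and \eqref{eq:upper} gives
\begin{equation}\label{eq:upper2}
 \mu_2\leqslant x_1+\frac{w(s-x_1)}s\leqslant\frac{s\lambda(s+2+h_1)}{h_1(\lambda+2)+s\lambda}.
\end{equation}
The last expression decreases as $h_1$ increases.

Suppose that $h_1\geqslant s+1$. In \eqref{eq:upper2}, replace $h_1$ by $s+1$ and use $\mu_2>a=s/2+\eta$ and $s\lambda=\eta(s+4-2\eta)$. After rearranging, we obtain
\[
 (s+4-2\eta)\left(s^2+\tfrac52s-(2s+1)\eta\right)>s(s+1)\left(\frac s\eta+2\right)\geqslant s(s+1)(2s+2-s\eta).
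\]
Subtracting the last expression from the first gives a convex function of $\eta$. Its values at $\eta=2/3$ and $\eta=1$ are $-(6s^3-9s^2-8s+32)/18$ and $-(s+2)^2/2$. Both are negative for $s\geqslant2$, a contradiction.

Suppose that $h_1=s\geqslant5$. Then \eqref{eq:upper2} reads $\mu_2\leqslant\delta-A$. But $\theta<12/5<\tau$, so \eqref{eq:params} gives $A>\tau+1-\eta=\delta-a$. This contradicts $\mu_2>a$.

\medskip\noindent\textit{Step 6: the final contradiction.}
Choose $z_0\in[x_1,a)$ with $f(z_0)=w$. By Step 5 and \eqref{eq:degree}, we have $z_0\geqslant2$, and $z_0\geqslant3$ if $s\geqslant5$. As $z_0<a<\tau+1$, we also have $s\geqslant3$. We claim that
\begin{equation}\label{eq:E}
 E:=r-w=\frac{s(\lambda^2+3\lambda-2)-4(\lambda+2)}{2(\lambda+1)(\lambda+2)}
 \geqslant\max\left\{0,\frac{\lambda(s-2-z_0)}{3(\lambda+2)}\right\}.
\end{equation}

For $s\in\{3,4\}$, we need only show that $E\geqslant0$. The inequality $f(2)\leqslant w$ says that $\lambda^2+(s-2)\lambda-4\geqslant0$. So the numerator of $E$, which equals
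\[
 s\bigl(\lambda^2+(s-2)\lambda-4\bigr)+(4-s)\bigl((s-1)\lambda-2\bigr),
\]
is non-negative.

For $s\geqslant5$, it suffices to show that $E\geqslant\lambda(s-5)/(3\lambda+6)$, that is,
\[
 s(\lambda^2+7\lambda-6)+10\lambda^2-2\lambda-24\geqslant0.
\]
For $\lambda\geqslant1$, the left-hand side increases with $s$ and with $\lambda$, and it is non-negative at $(s,\lambda)=(8,1)$ and at $(5,1.1)$. This leaves $5\leqslant s\leqslant7$ with $\lambda<1.1$. But then $f(3)>3(s-1)/(s+0.1)>11s/31>w$, contrary to $z_0\geqslant3$. This proves \eqref{eq:E}.

Since $f'<1$, we may take $x=z_0+E<a+\tau<\delta$ in \eqref{eq:lower}. Using $2A+\delta-z_0>3\tau$, and then \eqref{eq:E}, we find that
\begin{align*}
 \mu_2&>z_0+\frac{w(\delta-z_0)+E(2A+\delta-z_0)}{3\tau}\\
 &\geqslant z_0+\frac{2w(s+1-z_0)}{3s}+\frac{w(s-2-z_0)}{3s}
 =z_0+\frac{w(s-z_0)}s .
\end{align*}
As $z_0\geqslant x_1$, this contradicts \eqref{eq:upper2}.
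\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound follows from Lemmas~\ref{lem:many} and~\ref{lem:two}. It remains to compare it with \eqref{eq:haemers}. If $\mu_2=\delta$, then $A=B=C=\mu_2/\theta$. Suppose that $\mu_2<\delta$. Then $A>\mu_2/\theta$, and $B>\mu_2/\theta$ by the strict concavity of $f$. If $f(\xi)\geqslant A$, then $C\geqslant A$. Otherwise \eqref{eq:xi} gives $\mu_2-\xi<(\delta-\mu_2)/k$, and so \eqref{eq:flinear} yields $(k+1)\theta C\geqslant k\delta+\xi>(k+1)\mu_2$.
\end{proof}

\section{Consequences and sharpness}\label{sec:sharp}

We will use the identity
\begin{equation}\label{eq:fA}
 f(x)-A=\frac{(\delta-x)(x-1-A)}{\mu_n-x}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:hoffman}]
Since $1+A\leqslant\mu_2\leqslant\delta$, we have $B\geqslant A$. If $f(\xi)<A$, then \eqref{eq:xi} gives $\xi\geqslant\mu_2-(\delta-\mu_2)/k\geqslant1+A$, contrary to \eqref{eq:fA}. So $C\geqslant A$, and Theorem~\ref{thm:main} applies. If $\mu_2\geqslant1+2A$, then $\delta-\mu_2<\delta-A=(\theta-1)A<kA$, so the first hypothesis holds.
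\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:srg}]
Let $r$ be the second largest adjacency eigenvalue, so that $\mu_2=d-r$ and $A=d/\theta$. If $r=0$, then $A=B=C$. Otherwise $r\geqslant1$, because $r$ is an integer or equals $\theta-1$. Two non-adjacent vertices have $d-r\theta\geqslant1$ common neighbours; for these standard facts see \cite[Chapter 9]{BW}. Hence
\[
 d-1-A\geqslant r(\theta-1)-\frac1\theta\geqslant2r-\frac13\geqslant r+\frac rk,
\]
and Corollary~\ref{cor:hoffman} applies. An independent set meeting Hoffman's bound gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We give one family for each term.

\medskip\noindent\textit{The term $A$.}
Let $\Gamma$ be the complement of the $m\times m$ lattice graph, where $m\geqslant4$. Then $\delta=(m-1)^2$, $\mu_2=\delta-1$ and $\theta=A=m-1$. Since $\mu_2>1+A+1/k$, the proof of Corollary~\ref{cor:hoffman} gives $B>A$ and $C>A$. An independent set of size $m$ shows that $t(\Gamma)=A$.

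\medskip\noindent\textit{The term $B$.}
Take an affine plane of order $q\geqslant3$ and an integer $m\geqslant q-1$. The vertices of $\Gamma$ are the $q^2$ points and $m$ copies of each line. Each copy of a line is adjacent to the $q$ points on that line, and to all other copies of lines in the same parallel class. There are no other edges. Copies of lines have degree $\delta=mq+q-1$, and points have degree $m(q+1)\geqslant\delta$.

A dimension count shows that the following vectors account for the whole Laplacian spectrum.
\begin{enumerate}
\item Vectors that vanish on the points and sum to zero over the copies of each line have eigenvalue $mq+q$.
\item Zero-sum vectors that vanish on the points and are constant on each parallel class have eigenvalue $q$.
\item Vectors that are constant on the points and constant on the remaining vertices give the eigenvalues $0$ and $mq+q+m$.
\item A zero-sum function on the lines of one parallel class lifts to the copies of those lines, and also to the points. On the span of the two lifts, $L$ acts as $\left[\begin{smallmatrix}mq+q&-q\\-m&mq+m\end{smallmatrix}\right]$, with eigenvalues $mq$ and $mq+q+m$.
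\end{enumerate}
Thus $\mu_2=q$, $\theta=k=m+1$, and $B=q^2/(q+1)<q-1/(m+1)=A$. Concavity gives $f(\xi)\geqslant\xi q/(q+1)$, and \eqref{eq:xi} gives $\xi\geqslant q-f(\xi)$. So $f(\xi)\geqslant q^2/(2q+1)>1$, and
\[
 (k+1)(C-B)=f(\xi)-\frac{q^2-mq+1}{q+1}>0.
\]
Deleting the points leaves $q+1$ components, so $t(\Gamma)=B$. By contrast, \eqref{eq:haemers} gives only $q/(m+1)$. The regular graphs mentioned in the introduction are those with $m=q-1$; for $q=2$ the construction gives the Petersen graph, where $A=3/2$, $B=4/3$ and $C>1.38$.

\medskip\noindent\textit{The term $C$.}
Let $q\geqslant19$ be a prime power. We first construct a graph $\Sigma$ on $q^2+q$ vertices with maximum degree at most $2q-2$ and algebraic connectivity at least $q+2$.

By Singer's theorem \cite{Singer}, the cyclic group of order $q^2+q+1$ has a subset $D$ of size $q+1$ such that every non-zero element is uniquely a difference of two elements of $D$. Every non-trivial character sum over $D$ then has modulus $\sqrt q$. If $d$ and $d'$ are distinct elements of $D\cap(-D)$, then $d-d'=(-d')-(-d)$ forces $d=-d'$. Hence $|D\cap(-D)|\leqslant2$, and we can choose $D'\subset D$ of size $q-1$ disjoint from $-D'$. The circulant graph with connection set $D'\cup(-D')$ has degree $2q-2$ and algebraic connectivity at least $2q-6-2\sqrt q$. Deleting a vertex lowers the algebraic connectivity by at most one \cite{Fiedler}, and so gives a suitable $\Sigma$.

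Now take an affine plane of order $q$. Make its $q^2$ points into a clique, put the complement of $\Sigma$ on its set $U$ of lines, and join each point to the lines through it. Finally, add an independent set $X$ of $q-1$ vertices, each joined to all of $U$. The resulting graph $\Gamma$ has $\delta=q^2+q=|U|$, and $\Gamma-U$ has $q$ components.

The vectors that are constant on each of the three parts form an $L$-invariant subspace. The non-zero eigenvalues there are the roots of
\[
 x^2-(q^2+4q)x+(q+1)(2q^2+2q-1).
\]
This polynomial takes the values $-q(q-1)$ and $q-1$ at $\delta+q-1$ and $\delta+q$, respectively. So its roots are $\delta+\theta_0$ and $3q-\theta_0$, where $q-1<\theta_0<q$.

Zero-sum vectors on $X$ have eigenvalue $\delta$. On vectors that vanish on $X$ and sum to zero on each of the other two parts, $L$ acts as
\[
 \begin{bmatrix}(\delta+1)I&-N\\-N^\T&(\delta+2q-1)I-L(\Sigma)\end{bmatrix},
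\]
where $N$ is the point--line incidence matrix. On zero-sum vectors, $N$ has norm $\sqrt q$ and the eigenvalues of $L(\Sigma)$ lie in $[q+2,4q-4]$. The eigenvalues of this block matrix are therefore at least $\delta-2q+3-\sqrt q>2q+1$. They are at most $\delta+\theta_0$, because $(\theta_0-1)(\theta_0-q+3)>2(q-2)\geqslant q$. We conclude that $\theta=\theta_0$, $k=q-1$ and $\mu_2=3q-\theta>2q$.

For the cut $U$, the vectors $\mathbf v_{\mu_2}$ and $\mathbf v_{\mu_n}$ from the proof of Lemma~\ref{lem:cut} are eigenvectors of $L$, so $S(\mu_2)=S(\mu_n)=0$. Both parts of that lemma thus hold with equality:
\[
 kA+f(q+1)=\delta,\qquad\frac{kA}{\delta-\mu_2}=\frac{f(q+1)}{\mu_2-(q+1)}.
\]
Hence $\xi=q+1$ and $C=\delta/q=q+1$. Moreover, $q+1<A<q+3$, and $B\geqslant A$ by \eqref{eq:fA}. The cut $U$ now shows that $t(\Gamma)=C<A\leqslant B$. Since $\mu_2>2q>2A-6$, this family also proves the last assertion of the theorem.
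\end{proof}

\end{document}
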